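\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\spp}{\mathscr{P}}
\newcommand{\sep}{\operatorname{Sep}}
\newcommand{\var}{\operatorname{Var}}

\title[Intermediate pressures from a single orbit]
{Dense intermediate pressures from a single glued orbit}
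\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's theorem that the pressures of ergodic measures
take a dense set of intermediate values in asymptotically entropy expansive
systems with the Climenhaga-Thompson structure. Each measure is found on the
closure of one glued orbit. The proof uses neither the Bowen property nor the
bound on obstructions to expansivity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{system} $(X,f)$ is a continuous map $f$ of a compact metric
space $(X,d)$, and $\phi:X\to\RR$ is a continuous potential. We write
$\cm(X,f)$ for the invariant probability measures and $\cm_e(X,f)$ for the
ergodic ones. The pressure of a measure is
$P_\mu(\phi):=h_\mu(f)+\int\phi\,d\mu$. By the variational principle, the sets
$$\sH(X,f):=\{h_\mu(f):\mu\in\cm_e(X,f)\},\qquad
\spp(\phi):=\{P_\mu(\phi):\mu\in\cm_e(X,f)\}$$
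have suprema $h(f)$ and $P(\phi)$, the topological entropy and pressure. One
would like to know which smaller values they contain. Katok's horseshoes
\cite{Ka80} give $\sH(X,f)\supset[0,h(f))$ for $C^{1+\al}$ surface
diffeomorphisms. Counterexamples to his conjecture in higher dimensions were
recently announced in \cite{LT}. Positive answers are known under
specification-like hypotheses, for instance for asymptotically entropy
expansive systems with the approximate product property \cite{SunAPP}.

In the setting of Climenhaga and Thompson \cite{CT}, only a collection of good
orbit segments can be glued, and the remaining pieces of orbits have small
pressure. Sun \cite[Theorem 1.1]{Sun} showed that this structure yields dense
intermediate pressures. We reprove his theorem, using only two of the four
conditions that define the structure. Put
$$S_n\phi:=\sum_{k=0}^{n-1}\phi\circ f^k
\quad\text{and}\quad
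P^*(\phi):=\lim_{n\to\infty}\frac1n\max_{x\in X}S_n\phi(x).$$
The limit exists by subadditivity, so it equals the lower limit used in
\cite{Sun}.

\begin{theorem}\label{thmain}
Let $(X,f)$ be asymptotically entropy expansive. Assume that $(X,f,\phi)$ has
the Climenhaga-Thompson structure, or merely satisfies conditions {\rm(1)} and
{\rm(2)} of Definition \ref{def_ct}. Then
$$\overline{\spp(\phi)}\supset[P^*(\phi),P(\phi)].$$
In particular, when the assumption holds for $\phi=0$, we have
$\overline{\sH(X,f)}=[0,h(f)]$.
\end{theorem}

As in \cite{Sun}, the theorem applies to the Ma\~n\'e diffeomorphisms and
H\"older potentials for which the structure is verified in \cite{CFT}. For a
class of Ma\~n\'e diffeomorphisms, all intermediate entropies were later
obtained in \cite{SunEq} by a different method.

We keep Sun's plan of trimming a separated set and gluing its elements. This
way of building invariant sets goes back at least to \cite{EKW,PS}. His proof
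starts from the uniform lower bound on partition sums in
\cite[Proposition 6.9]{CT}, which is how the Bowen property and the
expansivity condition enter. It then collects all points tracing all sequences
of the chosen segments, builds a compact invariant set from them, and estimates
weighted sums over its cylinders from both sides. Three changes shorten the
argument.
\begin{itemize}
\item We only need the good segments to have full pressure. This follows from
the decomposition in a few lines (Lemma \ref{le_good}), so no result of
\cite{CT} is used.
\item We glue one sequence, which contains every finite word, and take the
closure of the resulting orbit. Compactness and invariance are then automatic.
\item We glue segments with almost equal Birkhoff sums, so that only
cardinalities have to be estimated. Both estimates follow from one equivalence
(Lemma \ref{le_code}).
\end{itemize}
The only outside results needed are the variational principle and Bowen's
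inequality \eqref{eq_bowen}.

These devices have precedents. For subshifts with specification on the good
words and an entropy gap, Chang, Li and Wu \cite{CLW} construct orbit closures
of every intermediate entropy. They also prove the symbolic case of Lemma
\ref{le_good} for $\phi=0$, by the kind of counting used in \cite{CT}.
Adjusting the entropy while the integral stays almost fixed is also the route
to intermediate pressures in \cite{SunAPP} and, for edit approachable
subshifts, in \cite{JCL}. Those three papers obtain exact values, under
hypotheses that do not cover Theorem \ref{thmain}.

\section{Preliminaries}

We write $\NN=\{0,1,2,\dots\}$, $\|\phi\|:=\max|\phi|$ and
$$\var(\phi,\ep):=\sup\{|\phi(x)-\phi(y)|:d(x,y)\le\ep\}.$$
By uniform continuity, $\var(\phi,\ep)\to0$ as $\ep\to0$.

\subsection{Entropy and Pressure}

Let $d_n(x,y):=\max_{0\le k<n}d(f^kx,f^ky)$. A set is
\emph{$(n,\ep)$-separated} if its distinct points satisfy $d_n(x,y)>\ep$. For
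$Y\subset X$, let $\sep(Y,n,\ep)$ be the largest cardinality of such a subset
of $Y$, and put
$$h(Y,\ep):=\limsup_{n\to\infty}\frac1n\ln\sep(Y,n,\ep),\qquad
h(Y):=\sup_{\ep>0}h(Y,\ep).$$
Thus $h(f)=h(X)$. If $\Lambda$ is nonempty, compact and invariant, meaning
$f(\Lambda)\subset\Lambda$, the variational principle
\cite[Corollary 8.6.1]{Walters} states that
\begin{equation}\label{eq_vp}
h(\Lambda)=\sup\{h_\mu(f):\mu\in\cm_e(\Lambda,f)\}.
\end{equation}

A pair $(x,n)\in X\times\NN$ stands for the orbit segment
$x,fx,\dots,f^{n-1}x$. For $\cc\subset X\times\NN$, let
$\cc^{(n)}:=\{x:(x,n)\in\cc\}$ and
\begin{gather*}
\Theta(\cc,n,\ep):=\sup\Big\{\sum_{x\in F}e^{S_n\phi(x)}:
F\subset\cc^{(n)}\text{ is $(n,\ep)$-separated}\Big\},\\
P(\cc,\phi,\ep):=\limsup_{n\to\infty}\frac1n\ln\Theta(\cc,n,\ep).
\end{gather*}
As $\ep\to0$, the last quantity increases to the pressure $P(\cc,\phi)$ of
$\cc$. The topological pressure is $P(\phi)=P(X\times\NN,\phi)$.

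\subsection{Expansiveness}

Let
$$\Gamma_\ep(x):=\{y:d(f^nx,f^ny)\le\ep\text{ for all }n\in\NN\},\qquad
h^*(f,\ep):=\sup_{x\in X}h(\Gamma_\ep(x)).$$
The system is \emph{asymptotically entropy expansive} if $h^*(f,\ep)\to0$ as
$\ep\to0$. A strict inequality in the definition of $\Gamma_\ep$ gives the same
notion. Bowen's inequality \cite[Theorem 2.4]{Bowen}, applied to the
restriction of $f$ to a nonempty compact invariant set $\Lambda$, gives
\begin{equation}\label{eq_bowen}
h(\Lambda,\ep)\le h(\Lambda)\le h(\Lambda,\ep)+h^*(f,\ep)
\quad\text{for every }\ep>0.
\end{equation}
Bowen uses spanning sets, and his statement implies this one because maximal
separated sets span. In particular, $h(f)$ and $P(\phi)$ are finite for an
asymptotically entropy expansive system.

\subsection{The Climenhaga-Thompson structure}

\begin{definition}
Let $\delta>0$ and let $N_0,\tau$ be positive integers. A collection
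$\cg\subset X\times\NN$ satisfies GO$(\delta,N_0,\tau)$ if the following holds.
For every sequence $(x_i,m_i)_{i\ge1}$ in $\cg$ with all $m_i\ge N_0$, there
are $z\in X$ and gaps $r_i\in\{0,\dots,\tau-1\}$ such that
$$d_{m_i}(f^{t_i}z,x_i)\le\delta\text{ for all }i,\quad\text{where }
t_1=0\text{ and }t_{i+1}=t_i+m_i+r_i.$$
It has the \emph{gluing orbit property} if for each $\delta>0$ this holds with
some $N_0$ and $\tau$.
\end{definition}

\begin{definition}\label{def_ct}
Let $\cd,\cp,\cg,\cs\subset X\times\NN$. We call $(\cp,\cg,\cs)$ a
\emph{decomposition} for $\cd$ if each $(x,n)\in\cd$ admits a splitting
$n=p+g+s$ with
$$(x,p)\in\cp,\qquad(f^px,g)\in\cg,\qquad(f^{p+g}x,s)\in\cs.$$
The triple $(X,f,\phi)$ has the \emph{Climenhaga-Thompson structure} if some
$\cd$ has a decomposition such that:
\begin{enumerate}
\item $\cg$ has the gluing orbit property;
\item the collection $\cb:=\cd^c\cup\cp\cup\cs$ satisfies
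$P(\cb,\phi)<P(\phi)$;
\item $\phi$ has the Bowen property on $\cg$;
\item the pressure of obstructions to expansivity is less than $P(\phi)$.
\end{enumerate}
\end{definition}

We never use (3) or (4), and refer to \cite{Sun} for the terms in them.

\begin{lemma}\label{le_good}
Condition {\rm(2)} implies $P(\cg,\phi)=P(\phi)$.
\end{lemma}

\begin{proof}
Let $\cc:=\cg\cup\cb$, so that
$P(\cc,\phi)=\max\{P(\cg,\phi),P(\cb,\phi)\}$. It suffices to show that
$P(\phi)\le q$ for every real $q>P(\cc,\phi)$. Given $\delta>0$, there is
$A\ge1$ with $\Theta(\cc,m,\delta)\le Ae^{mq}$ for all $m\ge1$. Fix a maximal
$(m,\delta)$-separated subset $F_m$ of $\cc^{(m)}$ for each $m$.

Every segment $(x,n)$ with $n\ge1$ can be cut into at most three nonempty
pieces belonging to $\cc$. (If $(x,n)\notin\cd$, do not cut it.) For each
piece, record its length $m$ and a point of $F_m$ within $d_m$-distance
$\delta$ of its initial point. Two points with the same record are within
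$d_n$-distance $2\delta$, so the points of an $(n,2\delta)$-separated set have
distinct records. Moreover, $S_n\phi(x)$ exceeds the total of the Birkhoff sums
of the recorded segments by at most $n\var(\phi,\delta)$. There are at most
$n^2$ possible lists of lengths, so
$$\Theta(X\times\NN,n,2\delta)\le n^2A^3e^{nq+n\var(\phi,\delta)}.$$
Take the growth rate in $n$ and let $\delta\to0$.
\end{proof}

\section{Orbit Closures with Entropy Estimates}

This section produces an invariant set whose entropy at a fixed scale and whose
averages are read off from a finite set of good segments.

\begin{proposition}\label{pr_lambda}
Let $\cg$ satisfy GO$(\delta,N_0,\tau)$. There is a constant $K\ge1$ with the
following property. Suppose that $N\ge N_0$, that $E\subset\cg^{(N)}$ is
nonempty and $(N,4\delta)$-separated, and that $a\in\RR$ satisfies
$|S_N\phi(x)-Na|\le1$ for all $x\in E$. Then there is a nonempty compact
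invariant set $\Lambda$ such that
\begin{align}
\Big|h(\Lambda,2\delta)-\frac{\ln|E|}N\Big|&\le\frac KN,\label{eq_ent}\\
\Big|\int\phi\,d\mu-a\Big|&\le\var(\phi,\delta)+\frac KN
\quad\text{for all }\mu\in\cm(\Lambda,f).\label{eq_int}
\end{align}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Construction}

Fix a finite partition $\xi$ of $X$ into sets of $d_\tau$-diameter at most
$2\delta$, and put
$$C:=\tau|\xi|,\qquad K:=(\tau+1)(\ln C+2\|\phi\|+1).$$
These do not depend on $N$, $E$ or $a$. Write $L:=N+\tau$.

Choose a sequence $(x_i)_{i\ge1}$ in $E$ in which every finite word over $E$
occurs, for example by listing all words one after another. Gluing the segments
$(x_i,N)$ gives a point $z$, gaps $r_i<\tau$ and times $t_1=0$,
$t_{i+1}=t_i+N+r_i$, such that $z_i:=f^{t_i}z$ satisfies
$d_N(z_i,x_i)\le\delta$. Define
$$\Lambda:=\overline{\{f^nz:n\in\NN\}}.$$

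Label the $i$th gap by the pair $c_i$ consisting of $r_i$ and the element of
$\xi$ containing $f^Nz_i$. There are at most $C$ labels. For $k\ge1$, write
$$x_i^k:=(x_i,\dots,x_{i+k-1}),\qquad c_i^k:=(c_i,\dots,c_{i+k-1}).$$

\begin{lemma}\label{le_code}
Suppose that $c_i^k=c_j^k$, and let $m:=t_{i+k}-t_i\in[kN,kL]$. Then
$$d_m(z_i,z_j)\le2\delta\quad\text{if and only if}\quad x_i^k=x_j^k.$$
\end{lemma}

\begin{proof}
The gap lengths agree, so the two orbits begin their blocks and gaps at the
same times. During each gap they are within $2\delta$ of each other, since they
enter it in the same element of $\xi$. During the $l$th block, $0\le l<k$,
their largest distance is $d_N(z_{i+l},z_{j+l})$. This differs by at most
$2\delta$ from $d_N(x_{i+l},x_{j+l})$, which is $0$ if $x_{i+l}=x_{j+l}$ and
exceeds $4\delta$ otherwise.
\end{proof}

\subsection{Lower and Upper Estimates of Entropy}

For each word in $E^k$, choose an index $i$ at which it occurs as $x_i^k$. At
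least $|E|^k/C^k$ of these indices share the same $c_i^k$. By Lemma
\ref{le_code}, the corresponding points $z_i$ are $(kL,2\delta)$-separated.
Hence
$$\sep(\Lambda,kL,2\delta)\ge(|E|/C)^k.$$

For the upper bound, let $n\ge1$ and $k:=\lceil(n+L)/N\rceil$. Write each point
of the orbit of $z$ as $f^rz_i$ with $0\le r<L$, and sort these points by
$(r,x_i^k,c_i^k)$. Since $r+n\le kN$, Lemma \ref{le_code} shows that each class
has $d_n$-diameter at most $2\delta$. So does its closure, and the closures
cover $\Lambda$. Hence
$$\sep(\Lambda,n,2\delta)\le L(C|E|)^k.$$

Taking growth rates in the two inequalities, we obtain
$$\frac{\ln|E|-\ln C}{N+\tau}\le h(\Lambda,2\delta)\le\frac{\ln|E|+\ln C}{N}.$$
Distinct points of $E$ have distinct $\xi$-itineraries of length $N$, so
$\ln|E|\le N\ln C$. The left side is therefore at least
$(\ln|E|-(\tau+1)\ln C)/N$, and \eqref{eq_ent} follows.

\subsection{Estimate of Averages}

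Let $\psi:=\phi-a$. Since $|a|\le\|\phi\|+1$, we have
$\|\psi\|\le2\|\phi\|+1$. The sum of $\psi$ along the orbit of $z$ over a time
interval $[t_i,t_{i+1})$ has absolute value at most
$$|S_N\psi(x_i)|+N\var(\phi,\delta)+\tau\|\psi\|\le N\var(\phi,\delta)+K.$$
Any $n$ consecutive times consist of at most $n/N$ such intervals and at most
$2L$ other times. Thus
$$|S_n\psi|\le n\Big(\var(\phi,\delta)+\frac KN\Big)+2L\|\psi\|$$
on the orbit of $z$, and by continuity on $\Lambda$. Integrate against
$\mu\in\cm(\Lambda,f)$, divide by $n$ and let $n\to\infty$. This gives
\eqref{eq_int} and completes the proof of Proposition \ref{pr_lambda}.\qed

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{thmain}]
Fix $\al\in[P^*(\phi),P(\phi)]$ and $\eta>0$. By Lemma \ref{le_good} and
asymptotic entropy expansiveness, there is $\delta>0$ such that
$$P(\cg,\phi,4\delta)>P(\phi)-\eta,\qquad h^*(f,2\delta)<\eta,\qquad
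\var(\phi,\delta)<\eta.$$
Condition (1) provides $N_0$ and $\tau$ for this $\delta$, and Proposition
\ref{pr_lambda} provides $K$. For arbitrarily large $N$, there is an
$(N,4\delta)$-separated set $F\subset\cg^{(N)}$ with
$$\sum_{x\in F}e^{S_N\phi(x)}>e^{N(P(\phi)-\eta)}.$$
Fix such an $N\ge N_0$, large enough that
$$K<N\eta,\qquad \max S_N\phi\le N(P^*(\phi)+\eta),\qquad
2N\|\phi\|+2\le e^{N\eta-1}.$$

Sort the points of $F$ by the integer part of $S_N\phi$. There are at most
$e^{N\eta-1}$ classes, so one of them, say $F'$, contributes more than
$e^{N(P(\phi)-2\eta)+1}$ to the sum. Write its integer part as $Na$. Each point
of $F'$ contributes at most $e^{Na+1}$, and $Na\le\max S_N\phi$. Therefore
$$a+\frac{\ln|F'|}N>P(\phi)-2\eta\ge\al-2\eta
\quad\text{and}\quad a\le P^*(\phi)+\eta\le\al+\eta.$$
Start with $E=F'$ and delete points one at a time until one remains. The number
$a+\frac1N\ln|E|$ starts above $\al-2\eta$, ends at $a\le\al+\eta$, and drops
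by at most $(\ln2)/N<\eta$ at each step. So some nonempty $E\subset F'$
satisfies
$$\Big|a+\frac{\ln|E|}N-\al\Big|<2\eta.$$

Let $\Lambda$ be given by Proposition \ref{pr_lambda} for this $E$ and $a$. By
\eqref{eq_vp} and \eqref{eq_bowen}, some $\mu\in\cm_e(\Lambda,f)$ has
$|h_\mu(f)-h(\Lambda,2\delta)|<\eta$. Then \eqref{eq_ent} and \eqref{eq_int}
give
$$\Big|h_\mu(f)-\frac{\ln|E|}N\Big|<2\eta
\quad\text{and}\quad\Big|\int\phi\,d\mu-a\Big|<2\eta.$$
Hence $|P_\mu(\phi)-\al|<6\eta$. As $\eta$ is arbitrary,
$\al\in\overline{\spp(\phi)}$. For $\phi=0$ we have $P^*(\phi)=0$,
$P(\phi)=h(f)$ and $\spp(\phi)=\sH(X,f)\subset[0,h(f)]$, which gives the last
assertion.
\end{proof}

\begin{remark}
The assertion about entropies, here and in \cite[Theorem 1.1]{Sun}, has to be
read as the case $\phi=0$. Indeed, let $X$ consist of an isolated fixed point
$o$ and a uniquely ergodic subshift of entropy $h>0$ \cite{Gr}. Put
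$\phi(o)=h+1$ and $\phi=0$ elsewhere. This expansive system has the
Climenhaga-Thompson structure for $\phi$, with $\cd=\cg=\{o\}\times\NN$ and
$\cp=\cs=\{(o,0)\}$, but $\sH(X,f)=\{0,h\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bowen}
R. Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. \textbf{164}
(1972), 323--331.

\bibitem{CLW}
Y. Chang, B. Li and M. Wu, \emph{On orbit complexity of dynamical systems:
intermediate value property and level set related to a Furstenberg problem},
arXiv:2408.04010.

\bibitem{CFT}
V. Climenhaga, T. Fisher and D. J. Thompson, \emph{Equilibrium states for
Ma\~n\'e diffeomorphisms}, Ergodic Theory Dynam. Systems \textbf{39} (2019),
2433--2455.

\bibitem{CT}
V. Climenhaga and D. J. Thompson, \emph{Unique equilibrium states for flows and
homeomorphisms with non-uniform structure}, Adv. Math. \textbf{303} (2016),
745--799.

\bibitem{EKW}
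A. Eizenberg, Y. Kifer and B. Weiss, \emph{Large deviations for
$\mathbb Z^d$-actions}, Comm. Math. Phys. \textbf{164} (1994), 433--454.

\bibitem{Gr}
C. Grillenberger, \emph{Constructions of strictly ergodic systems I. Given
entropy}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{25} (1972/73),
323--334.

\bibitem{JCL}
Y. Ji, E. Chen and Z. Lin, \emph{High pointwise emergence and Katok's
conjecture for systems with non-uniform structure}, arXiv:2111.08360.

\bibitem{Ka80}
A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{LT}
W. Lin and X. Tian, \emph{Realizing prescribed entropy functions by smooth
diffeomorphisms of closed manifolds of dimension at least three},
arXiv:2608.15825.

\bibitem{PS}
C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for
dynamical systems without the specification property. Application to the
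$\beta$-shifts}, Nonlinearity \textbf{18} (2005), 237--261.

\bibitem{Sun}
P. Sun, \emph{Denseness of intermediate pressures for systems with the
Climenhaga-Thompson structures}, arXiv:1910.12079.

\bibitem{SunEq}
P. Sun, \emph{Equilibrium states of intermediate entropies}, arXiv:2006.06358.

\bibitem{SunAPP}
P. Sun, \emph{Ergodic measures of intermediate entropies for dynamical systems
with the approximate product property}, Adv. Math. \textbf{465} (2025), 110159.

\bibitem{Walters}
P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in
Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
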